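\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb C\mathbf P}
\newcommand{\M}{\overline{\mathcal M}_{g;n}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\LL}{\mathcal{L\!L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\title[Hurwitz numbers and a B\'ezout theorem]
{Hurwitz numbers and a B\'ezout theorem\\ over moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Counting ramified coverings of the sphere}
Let $f$ be a meromorphic function on a connected compact Riemann surface
$C$ of genus $g$, with $n\ge1$ poles of orders $k_1,\dots,k_n$. Put
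$K=k_1+\dots+k_n$. The form $df$ has
\[
\mu=K+n+2g-2
\]
zeros. Fix distinct complex numbers $b_1,\dots,b_\mu$ and consider all
pairs $(C,f)$ having these numbers as finite critical values. We identify
two pairs if a homeomorphism of the surfaces carries one function to the
other. Such a homeomorphism is holomorphic, and every topological ramified
covering of the sphere comes from a meromorphic function, so the
topological and the holomorphic classifications agree. The \emph{Hurwitz
number} $h_{g;k_1,\dots,k_n}$ is the number of classes of pairs, each
counted with the usual weight $1/\#\Aut(C,f)$. (The weight equals $1$
unless $K=2$; see Sec.~2.2.)

Write $\M$ for the moduli space of stable genus $g$ curves with $n$ marked
points. It carries the cotangent line bundles $\cL_i$ at the marked points,
with first Chern classes $\psi_i$, and the rank $g$ Hodge bundle $\Lambda$
with fiber $H^0(C,\omega_C)$. Our purpose is to give a short proof of the
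following theorem of Ekedahl, Lando, Shapiro and Vainshtein~\cite{ELSV}.

\begin{theorem}\label{main}
If $2g-2+n>0$, then for all positive integers $k_1,\dots,k_n$
\begin{equation}\label{elsv}
h_{g;k_1,\dots,k_n}=\frac{\mu!}{\#\Aut(k_1,\dots,k_n)}
\prod_{i=1}^n\frac{k_i^{k_i}}{k_i!}
\int_{\M}\frac{c(\Lambda^\vee)}{(1-k_1\psi_1)\cdots(1-k_n\psi_n)}.
\end{equation}
\end{theorem}

In this formula $\Aut(k_1,\dots,k_n)$ is the group of permutations fixing
the tuple $(k_1,\dots,k_n)$, and $c$ is the total Chern class.

The proof rests on the residue theorem, the Thom isomorphism, and textbook
facts about families of stable curves, for which we refer to~\cite{ACG}. We
regard $\M$ as a compact complex orbifold of dimension $d=3g-3+n$. Local
statements are made in orbifold charts, and points are always counted with
weight inverse to the order of their automorphism group.

\subsection{The Lyashko--Looijenga mapping}
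Let $s_m(f)$ be the sum of the $m$th powers of the $\mu$ finite critical
values of $f$. Call $f$ \emph{normalized} if $s_1(f)=0$; this is achieved
by adding a unique constant to $f$. The \emph{Lyashko--Looijenga mapping}
sends a normalized function to
\[
\LL(f)=(s_2(f),\dots,s_\mu(f))\in\C^{\mu-1}.
\]
By Newton's identities, $\LL(f)$ determines the critical values. We may
translate $b_1,\dots,b_\mu$ so that their sum is zero. Then the Hurwitz
problem is to count the solutions of the equation $\LL(f)=b$, where
$b=(\sum b_j^2,\dots,\sum b_j^\mu)$.

\subsection{Outline of the proof}
We write this problem as a square system of quasihomogeneous equations on
the total space of a vector bundle, and count the solutions by a B\'ezout
theorem.

In Sec.~3 the principal parts at the marked points are parametrized by a
rank $K$ vector bundle $E\to\M$, an explicit sum of line bundles. Its total
space has dimension $d+K=g+(\mu-1)$. The existence of a function with given
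principal parts amounts to $g$ equations, with values in $\Lambda^\vee$.
The condition $\LL(f)=b$ supplies the other $\mu-1$.

In Sec.~4 we check that $\LL$ stays continuous when curves and poles
degenerate, that the homogeneous system has only zero solutions, and that
the solutions with right-hand side $b$ are simple and come from smooth
curves.

In Sec.~5 we show that the number of solutions of any such system is the
integral of the equivariant Euler class of the equations divided by that of
the unknowns. In our case this is formula~\eqref{elsv}.

\subsection{Previous research}
The enumeration problem goes back to Hurwitz~\cite{H}. In genus zero, the
degree of $\LL$ was computed from weights of quasihomogeneity by Lyashko and
Looijenga~\cite{Lo}, by Arnold~\cite{A}, and by Goryunov and
Lando~\cite{GL}; see also~\cite[Sec.~1.4]{KL}.

The closest work is the original proof~\cite{ELSV}. From it we take the
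plan of finding the degree of $\LL$ inside a space of principal parts over
$\M$. We also take the parametrization of principal parts by twisted
Laurent coefficients, the rational tails that replace vanishing poles, and
the list of critical values of a function on a nodal curve (which is also
in~\cite{FnP}). The two assertions of Lemma~\ref{fibers} below appear there
as well. No result of these papers is assumed here.

In~\cite{ELSV} the principal parts form a nonlinear cone, and the degree of
$\LL$ is expressed through the top Segre class of the closure of the
Hurwitz space in this cone; Dudin~\cite{Du} later studied that closure in
detail. One then has to compute Segre classes of cones, to localize a top
Chern class on a zero scheme with components of excess dimension, and to
show that these components do not contribute. All of these steps disappear
once one works with a vector bundle and continuous mappings, as we do. In
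addition, the case-by-case study of degenerating surfaces is replaced by the
single identity~\eqref{trace}, and Schiffer variations are not needed.

A second proof, by virtual localization on spaces of stable maps, is due to
Fantechi and Pandharipande~\cite{FnP} for simple poles and to Graber and
Vakil~\cite{GV1} in general. Its shortest form, proposed
in~\cite[Sec.~5]{GV1} and written out in~\cite{LLZ,Liu}, uses relative
stable maps. It relies on the construction of their moduli space and its
obstruction theory~\cite{Li1,Li2}, on relative virtual
localization~\cite{GV2}, and on the branch morphism of~\cite{FnP}. A third
proof~\cite{DKOSS} passes through topological recursion, Mumford's formula
for the Hodge bundle, and the Witten--Kontsevich theorem. We use none of
these results.

Two of our tools are standard. Comparing Thom classes, as in
Lemma~\ref{bezout}, is the usual way to find degrees of equivariant mappings
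(cf.~\cite{tD,AB}). Lemma~\ref{simple} is the classical rigidity of
coverings with fixed branch points, a more general form of which is in the
appendix to~\cite{ELSV}. What we add is the reduction of Theorem~\ref{main}
to these two facts, and the residue proof of continuity.

\section{Calculations}

The two examples of this section illustrate the method and the conventions.
The proof does not depend on them.

\subsection{Polynomials}
Let $g=0$, $n=1$, $k_1=k\ge2$. Up to an additive constant, our functions are
the polynomials $Y^k+a_2Y^{k-2}+\dots+a_{k-1}Y$. If $a_j$ is given the
weight $j/k$, then $s_m$ has weight $m$. The weighted B\'ezout theorem gives
\[
\prod_{m=2}^{k-1}m\Big/\prod_{j=2}^{k-1}\frac jk=k^{k-2}
\]
solutions of $\LL=b$. The coordinate $Y$ is defined up to a $k$th root of
unity, so $h_{0;k}=k^{k-3}$. We are going to repeat this classical
computation with a vector bundle in place of a vector space.

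\subsection{Tori with one pole}
For $g=n=1$ both $\psi_1$ and $c_1(\Lambda)$ have degree $1/24$,
and~\eqref{elsv} reads $h_{1;k}=k^k(k^2-1)/24$. For $k=1,2,3$ this gives
$0$, $1/2$, $9$.

The value $1/2$ shows that the weights in the definition of the Hurwitz
number are necessary. They matter only for $K=2$. Indeed, an automorphism
$\iota\ne1$ of $(C,f)$ fixes each zero of $df$ and exchanges the two sheets
meeting there. So $\iota$ is an involution, and $C/\iota\to\CP^1$ is
unramified over $\C$, hence of degree one.

\section{Bundles of principal parts}

\subsection{Functions with prescribed principal parts}
Put $D=k_1x_1+\dots+k_nx_n$. Let $V\to\M$ be the holomorphic vector bundle
of rank $K$ with fiber $H^0(C,\cO(D)/\cO)$, the space of principal parts of
order at most $k_i$ at the points $x_i$. Let $\pi$ be a family of stable
pointed curves over a complex space $S$, reduced or not. The direct image
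sequence and Serre duality give the exact sequence
\begin{equation}\label{ML}
0\longrightarrow\cO_S\longrightarrow\pi_*\cO(D)\longrightarrow V_S
\overset{R}{\longrightarrow}R^1\pi_*\cO=\Lambda^\vee_S .
\end{equation}
Here $R$ is induced by the bundle morphism $R\colon V\to\Lambda^\vee$ that
pairs principal parts with a section of $\omega_C$ by summing residues.

Let $W\subset V$ be the complex subspace $R=0$. Apply~\eqref{ML} with $S$ a
small open subset of a chart of $W$. We see that a point of $W$ is a stable
curve with a section $f$ of $\cO(D)$ given up to an additive constant, and
that locally $f$ can be chosen to depend holomorphically on the point
of~$W$.

\subsection{The bundle of twisted coefficients}
Consider the holomorphic germs
\[
\zeta_i\colon(C,x_i)\to(T_{x_i}C,0)
\]
whose differential at $x_i$ is the identity. Their $k_i$-jets form a bundle
of affine spaces over $\M$. A partition of unity therefore provides a
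$C^\infty$ section of this bundle, and we fix one for each $i$. For
$u\in T_{x_i}C$ the ratio $u/\zeta_i$ is a germ of a meromorphic function.
The principal parts of its first $k_i$ powers depend only on the $k_i$-jet
of~$\zeta_i$.

Set
\[
E=\bigoplus_{i=1}^n\bigl(\cL_i^\vee\oplus\C^{k_i-1}\bigr).
\]
We write a point of the $i$th summand as a tangent vector
$u_i\in T_{x_i}C$ together with a polynomial
\[
P_i(Y)=Y^{k_i}+a_{i1}Y^{k_i-1}+\dots+a_{i,k_i-1}Y .
\]
Let $q\colon E\to V$ be the mapping that assigns to these data the principal
parts of the germs $P_i(u_i/\zeta_i)$.

Put $N=k_1\cdots k_n$. We say that $\C^*$ acts on a vector \emph{with weight
$w$} if $\theta\in\C^*$ multiplies it by $\theta^{Nw}$. We let $\C^*$ act on
$V$ and $\Lambda^\vee$ with weight $1$, on the coordinate $s_m$ of
$\C^{\mu-1}$ with weight $m$, and on $E$ with the weights
\begin{equation}\label{weights}
\operatorname{weight}(u_i)=1/k_i,\qquad\operatorname{weight}(a_{ij})=j/k_i .
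\end{equation}

\begin{lemma}\label{cover}
The mapping $q$ is smooth and equivariant. The $i$th principal part is zero
if $u_i=0$, and has order exactly $k_i$ otherwise. Over the open set
$V^\circ\subset V$ where all the orders are exactly $k_i$, the mapping $q$
is an $N$-sheeted covering and an orientation preserving local
diffeomorphism.
\end{lemma}

\begin{proof}
Trivialize $\cL_i$ locally and drop the index $i$. The principal parts of
$\zeta^{-k},\dots,\zeta^{-1}$ form a smooth complex frame of the $i$th
summand of $V$. In this frame $q$ is given by
\[
(u,a_1,\dots,a_{k-1})\mapsto(u^k,a_1u^{k-1},\dots,a_{k-1}u),
\]
and all the assertions can be read off this formula.
\end{proof}

Put $\sigma=R\circ q\colon E\to\Lambda^\vee$, and let $Z=q^{-1}(W)$ be the
zero set of $\sigma$. It is closed and $\C^*$-invariant, and it contains the
zero section. We shall not need to know its components or their dimensions.

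\section{The Lyashko--Looijenga mapping on degenerate functions}

\subsection{Critical values}
A point of $Z$ gives a stable curve $C$ and a function $f$ on it, up to an
additive constant. For each $i$ with $u_i=0$, this function is regular at
$x_i$, and we restore the pole as follows. Attach to $C$ a \emph{tail}, a
projective line with coordinate $w$, by gluing $w=\infty$ to $x_i$. Extend
$f$ to the tail as $f(x_i)+P_i(1/w)$, and let the point $w=0$ be the new
marked point $\tilde x_i$. If $u_i\ne0$, put $\tilde x_i=x_i$. On the
resulting connected nodal curve $\widetilde C$ the function $f$ has a pole
of order exactly $k_i$ at $\tilde x_i$, and no other poles.

By a \emph{component} $\Gamma$ of $\widetilde C$ we mean a connected
component of its normalization. Its \emph{special points} are the marked
points and the preimages of the nodes. Put
\[
\chi_\Gamma=2g(\Gamma)-2+\#\{\text{special points of }\Gamma\}.
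\]
This number is zero for the tails, and positive for all other components,
since $C$ is stable. Call $\Gamma$ \emph{constant} if $f$ is constant on it.
For an unmarked point $p$ of a nonconstant component, put $m_p=\ord_pdf+1$
if $p$ lies over a node, and $m_p=\ord_pdf$ otherwise. The \emph{divisor of
critical values} of $f$ is
\begin{equation}\label{B}
B(f)=\sum_{\Gamma\text{ nonconstant}}\ \sum_{p\in\Gamma\text{ unmarked}}
m_p\,[f(p)]+\sum_{\Gamma\text{ constant}}\chi_\Gamma\,[f(\Gamma)].
\end{equation}
All the terms are nonnegative, and for smooth $\widetilde C$ we get the
usual finite critical values. For $m\ge0$ let $s_m(f)$ be the sum of the
$m$th powers of the points of $B(f)$, taken with multiplicities.

\subsection{Continuity}
The next lemma extends the mapping of Sec.~1.2 to all of $Z$.

\begin{lemma}\label{cont}
The divisor $B(f)$ has degree $\mu$. The formula
$\LL=(s_2(f),\dots,s_\mu(f))$, with $f$ normalized by $s_1(f)=0$, defines a
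continuous equivariant mapping $\LL\colon Z\to\C^{\mu-1}$.
\end{lemma}

\begin{proof}
Fix a stable curve. The line bundle $\omega_C(x_1+\dots+x_n)$ is ample. So,
for large $l$, its $l$th power has no $H^1$ and has a section $\eta$ whose
zeros are simple and avoid the nodes and the marked points. The section
extends holomorphically, with the same properties, to the curves in a small
chart of $\M$. Its $l(2g-2+n)$ zeros $y_j$ are holomorphic sections over the
chart. Choose a fiber coordinate $z$ centered at $x_i$, holomorphic over the
chart, and write
\[
\eta=\nu_i(z)\,(dz/z)^l,\qquad\nu_i(0)\ne0 .
\]
On the $i$th tail, when it is present, put $\eta=\nu_i(0)(dw/w)^l$. Then on
each component $\Gamma$ of $\widetilde C$ the $l$-differential $\eta$ has
poles of order exactly $l$ at the special points. Its zeros are the points
$y_j\in\Gamma$, so there are $l\chi_\Gamma$ of them.

On a nonconstant component consider the meromorphic function
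$\varphi=(df)^l/\eta$. Its order at an unmarked point $p$ is $lm_p-1$ if $p$
is one of the $y_j$, and $lm_p$ otherwise. Apply the residue theorem to
$f^m\,d\varphi/\varphi$ on each nonconstant component. On each constant
component use the equality
$l\chi_\Gamma f(\Gamma)^m=\sum_{y_j\in\Gamma}f(y_j)^m$. Adding up, we obtain
\begin{equation}\label{trace}
l\,s_m(f)=\sum_jf(y_j)^m
-\sum_{i=1}^n\Res_{\tilde x_i}f^m\,\frac{d\varphi}{\varphi}.
\end{equation}
Since $\varphi$ has a pole of order $lk_i$ at $\tilde x_i$, the case $m=0$
gives $\deg B(f)=2g-2+n+K=\mu$.

Now choose $f$ locally holomorphic on $W$, as in Sec.~3.1. The values
$f(y_j)$ and the Laurent coefficients of $f|_C$ in $z$ are then continuous
functions on an open subset of $Z$. We claim that the residues
in~\eqref{trace} are continuous as well. Drop the index $i$ and trivialize
the tangent line by $\partial/\partial z$. Then $u$ is a number, we may take
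$\zeta=z+c_2z^2+\dots+c_kz^k$ with continuous $c_j$, and
\[
f|_C=P(u/\zeta)+r(z),
\]
where $r$ is a holomorphic germ with continuous Taylor coefficients. If
$u\ne0$, compute the residue in the coordinate $w=z/u$. In this coordinate
\begin{equation}\label{rescale}
f=P\Bigl(\frac1{w+c_2uw^2+\dots+c_ku^{k-1}w^k}\Bigr)+r(uw),\qquad
\varphi=\frac{(w\,df/dw)^l}{\nu(uw)} .
\end{equation}
If $u=0$, the same formulas give $f$ and $\varphi$ on the tail. All the
Laurent coefficients of~\eqref{rescale} at $w=0$ are continuous, and the
leading coefficient $(-k)^l/\nu(0)$ of $\varphi$ never vanishes. The claim
follows. So all the $s_m(f)$ are continuous, and they remain so when $f$ is
replaced by $f-s_1(f)/\mu$.

Finally, the action of $\theta\in\C^*$ replaces $f$ by $\theta^Nf$, up to
rescaling the coordinates on the tails. Hence $s_m$ has weight $m$.
\end{proof}

\subsection{The fibers over $0$ and over $b$}
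Recall that the point $b$ corresponds to $\mu$ distinct critical values.

\begin{lemma}\label{fibers}
\textup{1)} The set $\LL^{-1}(0)$ is the zero section of $E$.

\textup{2)} At each point of $\LL^{-1}(b)$ the curve $C$ is smooth and all
the $u_i$ are nonzero.
\end{lemma}

\begin{proof}
1) The zero section is fixed by $\C^*$, so it is mapped to $0$. Conversely,
let $B(f)=\mu[0]$, and let $\Gamma$ be a nonconstant component. Then
$f\colon\Gamma\to\CP^1$ is unramified over $\C^*$. Hence $\Gamma$ is
rational, and $f$ has only one zero and only one pole on it. By~\eqref{B},
the preimages of nodes on $\Gamma$ are zeros of $f$, while the marked points
are poles. Thus $\chi_\Gamma\le0$, and $\Gamma$ is a tail. Every marked
point lies on a nonconstant component, so all the $u_i$ vanish. The
polynomial $f(x_i)+P_i(Y)$ vanishes only at the node $Y=0$, whence
$P_i=Y^{k_i}$.

2) We must show that $\widetilde C$ has no nodes. If it has some, then by
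connectedness one of them has a branch on a nonconstant component. This
branch contributes at least $1$ to the multiplicity in $B(f)$ of the value
of $f$ at the node. The other branch contributes at least $1$ more, either
through its own $m_p$ or through the number $\chi_\Gamma$ of the constant
component containing it. So $B(f)$ has a multiple point, a contradiction.
\end{proof}

\begin{lemma}\label{simple}
At each point of $\LL^{-1}(b)$ the mapping $\sigma$ is transversal to the
zero section, and $\LL\colon Z\to\C^{\mu-1}$ is a local diffeomorphism. It
preserves orientation, $Z$ being oriented as the zero set of~$\sigma$.
\end{lemma}

\begin{proof}
Let $v=(C;x_1,\dots,x_n;f)\in W$ be the image of the point under $q$. By
Lemma~\ref{fibers}, $C$ is smooth and $v\in V^\circ$. By Lemma~\ref{cover},
it is enough to prove that $R$ is transversal to the zero section at $v$,
and that $\LL$, viewed on $W$, is biholomorphic near $v$.

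The zeros $p_1,\dots,p_\mu$ of $df$ are simple. So the critical values of
the normalized function define a holomorphic mapping $\beta$ from a
neighborhood of $v$ in $W$ to the hyperplane $H\subset\C^\mu$ of vectors
with zero sum. Let us show that $d\beta$ is injective on the Zariski tangent
space $T_vW$.

A vector of $T_vW$ is a first order deformation of the pointed curve and of
the normalized function. Trivialize the deformation of the pointed curve
over discs $U_\alpha$ covering $C$. The deformation is then described by a
cocycle of vector fields $\xi_{\alpha\alpha'}$ vanishing at the marked
points, and by functions $f+\varepsilon\dot f_\alpha$ with
\[
\dot f_\alpha\in H^0(U_\alpha,\cO(D)),\qquad
\dot f_\alpha-\dot f_{\alpha'}=\xi_{\alpha\alpha'}f .
\]
The variation of the $j$th critical value is $\dot f_\alpha(p_j)$. Suppose
that all these variations vanish. Then the vector fields
$\xi_\alpha=\dot f_\alpha/df$ are holomorphic. They vanish at the marked
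points, because $df$ has a pole of order $k_i+1$ at $x_i$. We have
$\xi_{\alpha\alpha'}=\xi_\alpha-\xi_{\alpha'}$ and
$\dot f_\alpha=\xi_\alpha f$, so changing the trivializations by the
$\xi_\alpha$ makes both the curve and the function independent of
$\varepsilon$. The tangent vector is therefore zero.

It follows that $\dim T_vW\le\mu-1=\dim V-g$. Hence the $g$ equations $R=0$
have independent differentials at $v$, the space $W$ is smooth of dimension
$\mu-1$ there, and $\beta$ is locally biholomorphic. It remains to note that
$s_2,\dots,s_\mu$ are local coordinates on $H$ at any vector with distinct
entries.
\end{proof}

\section{Euler classes}

\subsection{A B\'ezout theorem for vector bundles}
We use cohomology with rational coefficients. The cohomology of an orbifold
$X$ can be computed on its classifying space, where orbifold vector bundles
become ordinary ones~\cite{ALR}. Let the circle $S^1$ act trivially on $X$,
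so that $H^*_{S^1}(X)=H^*(X)[t]$ with $\deg t=2$, and linearly on the fibers
of a complex vector bundle $E\to X$. We identify $X$ with the zero section.

The Thom isomorphism theorem (see~\cite[\S2]{AB} for the equivariant
setting) says that $H^*_{S^1}(E,E\setminus X)$ is a free
$H^*_{S^1}(X)$-module with one generator $\tau_E$ of degree $2\rk E$. The
restriction of $\tau_E$ to $X$ is the equivariant Euler class $e(E)$. This
class is multiplicative in direct sums. We scale $t$ so that a line bundle
of weight $w$ has Euler class $c_1+wt$. If no weight of $E$ is zero, then
$e(E)$ is invertible in $H^*(X)[t,t^{-1}]$.

\begin{lemma}\label{bezout}
Let $E$ and $G$ be complex vector bundles over a compact complex orbifold
$X$ of dimension $d$, and let $\rk G+p=\rk E+d$. Let $\C^*$ act linearly,
with positive weights, on $\C^p$ and on the fibers of $E$ and $G$. Let
$\sigma\colon E\to G$ be a smooth equivariant mapping over $X$, not
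necessarily linear, with zero set $Z$. Let $L\colon Z\to\C^p$ be a
continuous equivariant mapping, and let $b\in\C^p$. Assume that
\begin{enumerate}
\item[(a)] $L^{-1}(0)=X$;
\item[(b)] at each point of $L^{-1}(b)$ the mapping $\sigma$ is transversal
to the zero section, and $L$ is an orientation preserving local
diffeomorphism.
\end{enumerate}
Then $L^{-1}(b)$ is finite, and the weighted number of its points is
\[
\int_X\frac{e(G\oplus\C^p)}{e(E)} .
\]
In particular, this integral does not depend on $t$.
\end{lemma}

\begin{proof}
Choose $S^1$-invariant Hermitian norms. By (a), $|L|\ge\delta>0$ on the
compact set of unit vectors in $Z$. A long vector of $Z$ is obtained from a
unit one by the action of a large $\rho>1$, and at this vector
$|L|\ge\rho\delta$. Thus $L$ is proper, and $L^{-1}(b)$ is finite by~(b).

Extend $L$ continuously to $E$ by the Tietze theorem, and average over $S^1$
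to make the extension $S^1$-equivariant. Put $F=G\oplus\C^p$ and
$\Phi=(\sigma,L)\colon E\to F$. By (a), $\Phi$ vanishes exactly on $X$. So
$\Phi^*\tau_F$ lies in $H^*_{S^1}(E,E\setminus X)$, and the Thom isomorphism
gives
\[
\Phi^*\tau_F=\gamma\,\tau_E,\qquad
\gamma=\gamma_d+\gamma_{d-1}t+\dots+\gamma_0t^d,\quad\gamma_j\in H^{2j}(X).
\]
Restricting this equality to $X$, we get $e(F)=\gamma\,e(E)$. Forgetting the
circle action instead, we get $\Phi^*\tau_F=\gamma_d\tau_E$ in ordinary
cohomology with compact supports. Therefore
\[
\int_E\Phi^*\tau_F=\int_X\gamma_d=\int_X\gamma=\int_X\frac{e(F)}{e(E)} .
\]

Consider the homotopy $\Phi_s=(\sigma,L-sb)$, $0\le s\le1$. The zeros of all
the $\Phi_s$ lie in the compact set $Z\cap\{|L|\le|b|\}$. Hence
$\int_E\Phi^*\tau_F=\int_E\Phi_1^*\tau_F$, and the latter is the weighted
sum of the local degrees of $\Phi_1$ at its zeros. These zeros are the
points of $Z$ where $L=b$. By (b), near such a point there are positively
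oriented coordinates $(v',v'')$ such that $v'=\sigma$ in a trivialization of
$G$, and $v''=L-b$ along $Z$. In these coordinates
$\Phi_1=(v',\ell(v',v''))$ with $\ell(0,v'')=v''$. The homotopy
$(v',\ell(sv',v''))$ joins $\Phi_1$ to the identity and vanishes only at the
origin. So each local degree equals~$1$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Take $X=\M$, $G=\Lambda^\vee$, $p=\mu-1$, $L=\LL$, and let $E$ and $\sigma$
be as in Sec.~3.2. We have $g+\mu-1=K+d$, and the remaining assumptions of
Lemma~\ref{bezout} were verified in Lemmas~\ref{cover}
and~\ref{cont}--\ref{simple}.

By Lemma~\ref{fibers}, a point of $\LL^{-1}(b)$ consists of a covering
$(C,f)$ with critical values $b_1,\dots,b_\mu$, a numbering of its poles in
which the $i$th pole has order $k_i$, and a preimage under $q$ of its
principal parts. There are $\#\Aut(k_1,\dots,k_n)$ numberings and
$k_1\cdots k_n$ preimages. Hence the weighted number of points of
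$\LL^{-1}(b)$ is
\begin{equation}\label{count}
k_1\cdots k_n\cdot\#\Aut(k_1,\dots,k_n)\cdot h_{g;k_1,\dots,k_n}.
\end{equation}

In the integral of Lemma~\ref{bezout} we may put $t=1$. Then
$e(\Lambda^\vee)=c(\Lambda^\vee)$ and
$e(\C^{\mu-1})=2\cdot3\cdots\mu=\mu!$, while by~\eqref{weights}
\[
e(E)=\prod_{i=1}^n\Bigl(\frac1{k_i}-\psi_i\Bigr)\prod_{j=1}^{k_i-1}\frac j{k_i}
=\prod_{i=1}^n\frac{(k_i-1)!}{k_i^{k_i}}\,(1-k_i\psi_i).
\]
So the number~\eqref{count} equals
\[
\mu!\,\prod_{i=1}^n\frac{k_i^{k_i}}{(k_i-1)!}
\int_{\M}\frac{c(\Lambda^\vee)}{(1-k_1\psi_1)\cdots(1-k_n\psi_n)} .
\]
Division by $k_1\cdots k_n\cdot\#\Aut(k_1,\dots,k_n)$ gives~\eqref{elsv}.
\qed

\end{document}
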